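\documentclass{amsart}
\usepackage{amssymb,enumerate}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\codim}{\operatorname{codim}}
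\newcommand{\trdeg}{\operatorname{tr.d}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A toric Bertini theorem in arbitrary codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the toric Bertini conjecture of Amoroso and Sombra for non-degenerate varieties, away from their anomalous locus, and show that it fails if either restriction is dropped.
\end{abstract}

\maketitle

\section{Introduction}

This note is about intersections of a subvariety of $\Gm^n$ with cosets of subtori. Amoroso and Sombra conjectured a Bertini theorem for them, with cosets in the place of linear subspaces. We determine, in every codimension, the varieties for which such a theorem holds.

Our starting point is the way in which Caycedo and Hils \cite{CH} do without Zilber's Conjecture on Intersections with Tori (CIT) when they construct bad fields with torsion. They enlarge an atypical intersection to a $\cd$-maximal one, whose minimal torus lies in a finite list by the Weak CIT. They discard the set on which the fibres of the corresponding projections jump, and treat what is left by Laurent's theorem. Kummer genericity takes care of roots. Here the same steps show that every non-anomalous component of our intersection is generic in the variety, and remains so when further monomials are adjoined. For hypersurfaces, they also identify the other components. What has to be added is a proof that there is only one non-anomalous component.

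Let us recall the problem. Let $W$ be an irreducible complex quasi-projective variety and $\varphi\colon W\to\Gm^n$ a morphism with finite fibres. One says that $\varphi$ has \emph{property PB} if the pullback of $W$ under every isogeny of $\Gm^n$ is irreducible. Let $X$ be the closure of $\varphi(W)$, and $c$ its codimension. Assuming that $\varphi$ is finite onto its image and has property PB, Amoroso and Sombra \cite[Section 3]{AS} conjectured that $\varphi^{-1}(\theta H)$ is irreducible for every $\theta\in\Gm^n$ and every subtorus $H$ of dimension $>c$ which is not contained in a certain finite union of proper subtori.

For $c=0$ this is a theorem of Fuchs, Mantova and Zannier \cite{FMZ}, who extended a result of Zannier on subgroups \cite{Zan}; see \cite{GHM} for positive characteristic. For $c>0$, Dill and Gallinaro \cite{DG} proved that $X\cap\theta H$ is non-empty if $X$ is \emph{non-degenerate}, that is, if its image in every quotient torus has the largest possible dimension. We know of no general irreducibility result in print for $c>0$.

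We show that if $X$ is non-degenerate, then the conjecture holds after removing from $W$ the preimage of the anomalous locus of $X$, a proper closed subset which does not depend on $\theta$ or $H$. In particular it holds as stated if $X$ has no anomalous subvarieties. The removal is necessary in general. If $X$ is degenerate, the conclusion fails on every dense open subset of $W$. Our proof is not effective.

The proof works in an ultrapower, with the ring of sparse polynomials considered in \cite{FMZ} at the suggestion of Fornasiero. Two components would give a non-trivial idempotent. We approximate a multiple of it by sparse functions, show that these are close to algebraic functions, and obtain a contradiction from the main theorem of \cite{FMZ}. Several of the ideas come from elsewhere. Lemma~\ref{L:Ax} is Ax's argument \cite{Ax} over a differential base field, and its use at a real limit of subtori follows Habegger \cite{Hab}. Lemma~\ref{L:idem} rests on the trace formula for B\'ezoutians \cite{SS}. Lemma~\ref{L:cut} cuts a linear system into bounded pieces, as in Elek's approximation theorem for amenable groups \cite{Ele}. Lemma~\ref{L:aux} adapts the algebraisation of formal functions along a subvariety with ample normal bundle \cite{Har,Bos}.

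The paper is arranged as follows. Section~\ref{S:Anom} draws the consequences of the Weak CIT. In Section~\ref{S:Curves} we consider intersections of dimension one and prove a zero estimate along their components. In Section~\ref{S:Approx} we show that there is only one such component outside the anomalous locus. The main results are in Section~\ref{S:Main}.

\section{Anomalous subvarieties}\label{S:Anom}

All fields have characteristic $0$. We write $G=\Gm^n$, and $x^a$ for the character given by $a\in\Z^n$. A subtorus $H$ \emph{avoids} a finite set $\Sigma\subseteq\Z^n\setminus\{0\}$ if no $x^a$ with $a\in\Sigma$ is trivial on $H$. A statement holds for \emph{almost all} $H$ if it holds for all $H$ avoiding some $\Sigma$. This is the same as excluding the $H$ contained in a finite union of proper subtori.

The \emph{minimal torus} $T_S$ of an irreducible variety $S\subseteq G$ is the smallest subtorus with a coset containing $S$, and $\cd(S)=\dim T_S-\dim S$. We call $S\subseteq V$ \emph{$\cd$-maximal in $V$} if $\cd$ is strictly larger on every strictly larger irreducible subvariety of $V$. Any irreducible $S\subseteq V$ lies in a $\cd$-maximal $S'$ with $\cd(S')\le\cd(S)$: take $S'\supseteq S$ maximal subject to this inequality. For a point $x$ of $G$ and a field $F$, let $\cd(x/F)$ be the value of $\cd$ on the locus of $x$ over $F^{\alg}$. Thus
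\[
\cd(x/F)=n-\rk\{a\mid x^a\in F^{\alg}\}-\trdeg(x/F).
\]

\begin{definition}
Let $X\subseteq G$ be an irreducible subvariety over $\C$, of codimension $c$ and with generic point $x$.
\begin{itemize}
\item $X$ is \emph{non-degenerate} if $\trdeg\C(x^a\mid a\in M)=\min(\dim X,\rk M)$ for every subgroup $M$ of $\Z^n$.
\item An irreducible $S\subseteq X$ is \emph{anomalous} if $\dim S>0$ and $\cd(S)<c$. The union of the anomalous subvarieties is denoted by $X^*$.
\item $X$ is \emph{Kummer generic} if its preimage under $y\mapsto y^m$ is irreducible for every $m\ge1$.
\end{itemize}
\end{definition}

We use the Weak CIT \cite{Zil,BMZ} in the form given in \cite[Corollaire 3.7]{Poi} and \cite{CH}.

\begin{fact}\label{F:WCIT}
Let $V$ range over a definable family of subvarieties of $G$ over an algebraically closed field. There is a finite set $\T(V)$ of subtori, depending only on the family, which contains the minimal torus of every $\cd$-maximal subvariety of $V$.
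\end{fact}

The first assertion of the next lemma is known from \cite{BMZ}.

\begin{lemma}\label{L:star}
Let $X$ be non-degenerate of codimension $c$. Then $X^*$ is a proper closed subset of $X$. If $x$ is generic in $X$ over $\C$ and $F\supseteq\C$ is a field with $\trdeg(x/F)>0$, then $\cd(x/F)\ge c$.
\end{lemma}

\begin{proof}
For $T\in\T(X)$ put
\[
X^T=\{y\in X\mid\dim_y(X\cap yT)>\max(0,\dim T-c)\}.
\]
By non-degeneracy, $\max(0,\dim T-c)$ is the dimension of the generic fibre of $X\to G/T$. So $X^T$ is a proper closed subset, and it is a union of anomalous subvarieties. Conversely, an anomalous $S$ lies in a $\cd$-maximal anomalous $S'$, and $S'\subseteq X^T$ for $T=T_{S'}\in\T(X)$.

The same argument over an algebraically closed extension of $\C$ shows that the anomalous subvarieties lie in a proper closed subset defined over $\C$. Hence the locus of $x$ over $F^{\alg}$ is not anomalous.
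\end{proof}

\begin{lemma}\label{L:generic}
Let $V$ range over a definable family of subvarieties of $G$. For almost all $H$, uniformly in $V$, every irreducible $S\subseteq V$ with $T_S=H$ satisfies $\codim V\le\cd(S)$.
\end{lemma}

\begin{proof}
Take $S'\supseteq S$ which is $\cd$-maximal in $V$, with $\cd(S')\le\cd(S)$. Then $H\subseteq T_{S'}\in\T(V)$. If $H$ lies in no proper torus from $\T(V)$, then $T_{S'}=G$, and $\codim V\le\codim S'=\cd(S')$.
\end{proof}

\begin{lemma}\label{L:Ax}
Let $L=F(x)$ with $x\in G(L)$, and let $D$ be a derivation of $L$ whose constants lie in $F$. Let $D_1,\dots,D_s$ be commuting derivations of $F$, and let $\xi_1,\dots,\xi_s\colon\Z^n\to F$ be homomorphisms with $D_i\xi_j=D_j\xi_i$. Suppose that for some non-zero $v\in L^s$,
\[
D|_F=\sum_i v_iD_i\qquad\text{and}\qquad Dx^a/x^a=\sum_i v_i\xi_i(a)\quad(a\in\Z^n).
\]
Then $\cd(x/F)\le s-1$.
\end{lemma}

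\begin{proof}
Let $\mathfrak d$ be the $L$-vector space of pairs $(\delta,w)$, where $\delta$ is a derivation of $L$, $w\in L^s$ and $\delta|_F=\sum w_iD_i$. Its dimension is $s+\trdeg(x/F)$. The linear forms
\[
\eta_a(\delta,w)=\delta x^a/x^a-\sum_i w_i\xi_i(a)
\]
vanish at the non-zero element $(D,v)$. The commutation hypotheses give, by direct computation, that $([D,\delta],Dw-\delta v)\in\mathfrak d$ whenever $(\delta,w)\in\mathfrak d$, and that
\[
D\bigl(\eta_a(\delta,w)\bigr)=\eta_a([D,\delta],Dw-\delta v).
\]

Let $x^{a_1},\dots,x^{a_q}$ be multiplicatively independent modulo $F^{\alg}$, with $q$ maximal. Suppose that the $\eta_{a_j}$ are linearly dependent, and take a shortest relation with one coefficient equal to $1$. Applying $D$, we see that its coefficients are constants, so they lie in $F$. Restricting to $w=0$, we get an $F$-linear relation between the forms $dx^{a_j}/x^{a_j}\in\Omega_{L/F}$. This is impossible, as their residues show \cite{Ax}. Hence $q\le s+\trdeg(x/F)-1$.
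\end{proof}

\section{Curves on a coset}\label{S:Curves}

In this section and the next, $X\subseteq G$ is non-degenerate and Kummer generic, of codimension $c\ge1$, and $r=c+1$. If $\dim H=r$, a component of $X\cap\theta H$ which is not contained in $X^*$ is a curve with minimal torus $H$. We want to show that for almost all $H$ there is at most one such component. So assume that there are cosets $\theta_iH_i$ of dimension $r$, each with two such components, and that every non-trivial character is trivial on only finitely many $H_i$.

\subsection{Sparse polynomials}
Among the restrictions of $x_1,\dots,x_n$ to $H_i$, choose $r$ whose determinant in the character group is largest in absolute value. We may assume that they are the first $r$. By Cramer's rule, the others are rational combinations of them with coefficients in $[-1,1]$. So there is an isogeny $\Gm^r\to H_i$ whose map on characters $\pi_i\colon\Z^n\to\Z^r$ satisfies
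\[
\pi_i(\be_j)=N_i\be_j\quad(j\le r),\qquad|\pi_i(\be_j)|\le N_i\quad(j\le n),
\]
where $|\cdot|$ is the maximum norm and $N_i\ge i$. Lift the two components to irreducible curves in $\Gm^r$.

Now pass to a non-principal ultraproduct, with the usual terminology of standard and internal objects. The symbols $O$ and $o$ indicate finite and infinitesimal ratios. Put $k={}^*\C$ and $\Lambda={}^*\Z^r$. We obtain an infinite integer $N$, an \emph{injective} homomorphism $\pi\colon\Z^n\to\Lambda$, a point $\theta\in G(k)$ and two distinct internal irreducible curves $Z_1,Z_2\subseteq\Gm^r$. Neither curve lies in a coset of a proper internal subtorus. Writing $z$ for the coordinates of $\Gm^r$ and $x^a=\theta^az^{\pi(a)}$, the point $x$ maps both curves into $X$. Let $\lambda\colon\Z^n\to\R^r$ be the standard part of $\pi/N$.

Let $\A$ be the ring of internal Laurent polynomials in $z$, and $\A(R)$ the space of those with exponents $|a|\le RN$. The group ring $k[\Lambda]\subseteq\A$ consists of the polynomials with a standard number of terms, which we call \emph{sparse}. Let $K$ and $K_s$ be the fraction fields of $\A$ and $k[\Lambda]$. We put $\partial_j=z_j\,\partial/\partial z_j$; these derivations preserve $\A(R)$ and $k[\Lambda]$. The order of vanishing $\ord_{Z_i}\psi$ of a function in the internal local ring at $Z_i$ is the least $|\alpha|=\sum\alpha_j$ such that $\partial^\alpha\psi$ is non-zero on $Z_i$. It extends to a valuation of $K$.

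\begin{lemma}\label{L:same}
The same sparse polynomials vanish on $Z_1$ and on $Z_2$, and the two valuations $\ord_{Z_i}$ agree on $K_s$. On either curve, $x$ is a generic point of $X$ over $k$. If $\Gamma\subseteq\Lambda$ is finitely generated and contains $\pi(\Z^n)+\Z^r$, the elements of $k[\Gamma]$ vanishing on $Z_i$ form a prime ideal of height $c$.
\end{lemma}

\begin{proof}
Let $G_\Gamma$ be the torus with character group $\Gamma$. The map $G_\Gamma\to G$ is the composite of a projection from a product of tori and an isogeny. By Kummer genericity, the preimage $X_\Gamma$ of $\theta^{-1}X$ is irreducible, of codimension $c$. The torus $\Gm^r$ embeds into $G_\Gamma$ as an internal subtorus avoiding every standard finite set. It is the minimal torus of $Z_i\subseteq X_\Gamma$, and $\cd(Z_i)=c$. By Lemma~\ref{L:generic}, no proper subvariety of $X_\Gamma$ over $k$ contains $Z_i$. So the elements of $k[\Gamma]$ vanishing on $Z_i$ form the ideal of $X_\Gamma$.

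Finally, a non-zero polynomial with $t$ terms has order $<t$, since its derivatives of order $<t$ span its monomials. These derivatives are sparse, so the two orders agree.
\end{proof}

\begin{fact}[{\cite[Theorem 1.1]{FMZ}}]\label{F:FMZ}
Let $f\in\C[t,Y]$ be monic of degree $d>0$ in $Y$, with $l$ terms in $t$. If $g\in\C[t]$ satisfies $f(t,g(t))=0$, the number of terms of $g$ is bounded in terms of $d$ and $l$.
\end{fact}

It follows that \emph{$K_s$ is relatively algebraically closed in $K$}. Indeed, an element of $K$ algebraic over $K_s$ becomes integral over $k[\Lambda]$ after multiplication by a non-zero sparse polynomial, and then lies in $\A$. Multiplying by a monomial clears the negative exponents in it and in its equation. A substitution $z_j=t^{b^{j-1}}$ with $b$ large preserves numbers of terms, so Fact~\ref{F:FMZ} shows that the element is sparse.

\subsection{The tangent direction}
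For the rest of this section, $Z$ is either of the two curves and $\K$ is its internal function field.

Choose $f_1,\dots,f_c\in\C[x^{\pm1}]$ generating the ideal of $X$ at its generic point. For a homomorphism $\mu\colon\Z^n\to k^r$, define derivations by $\delta_{\mu,j}x^a=\mu(a)_jx^a$. Let $\gamma(\mu)\in k[X]^r$ be the vector of signed maximal minors of the $c\times r$ matrix $(\delta_{\mu,j}f_l)$, so that $\gamma(\mu)$ is in its kernel. We put $\gamma=\gamma(\pi)\in\K^r$ and $F_0=k(x^a\mid a\in\ker\lambda)\subseteq\K$.

\begin{lemma}\label{L:Wronski}
Let $F_0\subseteq F\subseteq\K$ be a field with $\trdeg(x/F)=\trdeg(x/F_0)$. Then $\gamma_1,\dots,\gamma_r$ are linearly independent over $F$.
\end{lemma}

\begin{proof}
Let $F_1$ be the algebraic closure of $\C(x^a\mid a\in\ker\lambda)$ in $\C(X)$. We first show that the entries of $\gamma(\lambda)$ are linearly independent over $F_1$. Suppose that $\omega\cdot\gamma(\lambda)=0$ with $0\ne\omega\in F_1^r$. Then the kernel of $(\delta_{\lambda,j}f_l)$ contains a non-zero $v\in\C(X)^r$ with $\omega\cdot v=0$: either $\gamma(\lambda)\ne0$, or the kernel has dimension at least $2$. So $\sum v_j\delta_{\lambda,j}$ induces a derivation of $\C(X)$. It is non-zero, as it sends $x_j$ to $v_jx_j$ for $j\le r$, and its field of constants $F_2$ contains $F_1$. Write $v$ in a basis over $F_1$ of the hyperplane $\omega^\perp$. Lemma~\ref{L:Ax}, with $s=r-1$ and all $D_i=0$, gives $\cd(x/F_2)\le c-1$. This contradicts Lemma~\ref{L:star}.

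Hence some generalised Wronskian $\det(\vartheta_i\gamma_j(\lambda))$ is non-zero, where the $\vartheta_i$ are products of derivations of $\C(X)$ over $F_1$. The determinant $\det(\vartheta_i\gamma_j(\mu))$ is a polynomial in the entries of $\mu$, with coefficients in $\C(X)$. Expand it in a $\C$-basis of $\C(X)$. One of the resulting complex polynomials is non-zero at $\lambda$, hence at $\pi/N$. As $k$ and $\C(X)$ are linearly disjoint, the Wronskian of $\gamma=N^c\gamma(\pi/N)$ is non-zero. By hypothesis, the derivations involved extend to derivations of $F(x)$ over $F$. The lemma follows.
\end{proof}

In particular all $\gamma_j$ are non-zero. So the equations $f_l(x)=0$ cut out $Z$ transversally at its generic point, and $D=\sum\gamma_j\partial_j$ induces a derivation of $\K$ with field of constants $k$.

\subsection{A zero estimate}
For $u\in\K$, let $\deg u$ be the number of poles of $u$ on the smooth projective model of $Z$. For $a\in\Lambda$ put
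\[
\|a\|=\deg z^a=\tfrac12\sum_v|v(z^a)|,
\]
where $v$ runs over the places of $\K$. This is a norm. Let $\M=N\max_j\|\be_j\|$. By B\'ezout's theorem, $\M=O(N^r)$. We will use the following observation.
\begin{equation}\label{E:div}
\parbox{0.85\textwidth}{The polynomials with all exponents in the ball $\|a\|\le\rho$ restrict to sections of one effective divisor of degree at most $2r\rho$.}
\end{equation}
To see this, choose among the lattice points of the ball a basis $(a_j)$ of their span with maximal volume. The other lattice points have coordinates in $[-1,1]$, so the divisor $\sum_{v,j}|v(z^{a_j})|\,[v]$ will do.

Call $u\in\K$ \emph{small} if $\deg u=o(\M)$. The small functions form a relatively algebraically closed subfield of $\K$ containing $k$ and the $z_j$.

Let $\omega_1,\dots,\omega_q$ be small, with $q\ge0$ standard. Let $\B$ be the ring of internal polynomials in $z^{\pm1},Y_1,\dots,Y_q$ all of whose monomials $z^aY^b$ satisfy $\|a\|+\sum b_j\deg\omega_j=o(\M)$. Evaluation at $Y=\omega$ maps $\B$ to $\K$. Let $\mathfrak q$ be its kernel and $F$ the fraction field of its image. By \eqref{E:div}, $F$ consists of small functions. Finally let $\mathfrak t$ be the space of all $v\in F^{r+q}$ such that
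\[
\sum_{j\le r}v_j\,\partial_j\Phi+\sum_{j\le q}v_{r+j}\,\partial\Phi/\partial Y_j
\]
evaluates to $0$ for every $\Phi\in\mathfrak q$. Each $v\in\mathfrak t$ defines a derivation of $F$ by this formula.

\begin{lemma}\label{L:flat}
If the projection $\mathfrak t\to F^r$ is injective, then it is bijective, $\trdeg(x/F)>0$ and $\cd(x/F)=c$.
\end{lemma}

\begin{proof}
Let $s=\dim\mathfrak t\le r$. Choose a basis of $\mathfrak t$ in reduced echelon form, with pivots $j_1,\dots,j_s\le r$, and let $D_1,\dots,D_s$ be the corresponding derivations. By the chain rule, $[D_i,D_l]$ is given by a vector of $\mathfrak t$ with zero pivot entries. So the $D_i$ commute.

The vector $(\gamma,D\omega)$ satisfies the equations defining $\mathfrak t$. Hence $D|_F=\sum_i\gamma_{j_i}D_i$, and $F(x)$ is stable under $D$. Moreover
\[
Dx^a/x^a=\sum_i\gamma_{j_i}\xi_i(a),\qquad\text{where }\xi_i(a)=\sum_j\pi(a)_j\,D_iz_j/z_j,
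\]
and $D_l\xi_i=D_i\xi_l$. By Lemma~\ref{L:Ax}, $\cd(x/F)\le s-1\le c$. On the other hand, some $x_j=\theta_jz_j^N$ has degree $\M$, so it is transcendental over $F$. By Lemma~\ref{L:star}, $\cd(x/F)\ge c$.
\end{proof}

\begin{prop}\label{P:indep}
We have $N^r=O(\M)$, and $\gamma_1,\dots,\gamma_r$ are linearly independent over the field of small functions.
\end{prop}

\begin{proof}
First take $q=0$. By Lemma~\ref{L:flat}, $\mathfrak t=F^r$, so $\mathfrak q$ is stable under the $\partial_j$. Thus for infinitesimal $\eps$, the internal space of polynomials vanishing on $Z$ with exponents $\|a\|\le\eps\M$ is stable under the $\partial_j$. It is therefore spanned by monomials, hence zero. By overspill, it is zero for some standard $\eps_0>0$.

By \eqref{E:div}, the ball $\|a\|\le\eps_0\M$ then has $O(\M)$ lattice points. It contains the cube $|a|\le\eps_0N/r$, so $N^r=O(\M)$. Now suppose that $\|b\|=o(\M)$ and that $|b|/N$ is not infinitesimal. Then the ball contains the translates of the cube $|a|\le\eps_0N/2r$ by all standard multiples of $b$. Infinitely many of them are pairwise disjoint, which contradicts $\M=O(N^r)$. Therefore
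\begin{equation}\label{E:small}
x^a\text{ is small if and only if }a\in\ker\lambda.
\end{equation}

Next suppose that $\sum\omega_j\gamma_j=0$, with $\omega_1,\dots,\omega_r$ small and not all zero, and form $\B$, $F$ and $\mathfrak t$ with these $\omega_j$. Choose an infinitesimal $\eps\ge1/N$ with $\deg\omega_j\le\eps^{r+1}N^r$ for all $j$. The polynomials of degree at most $\lceil\eps^{-r}\rceil$ in $Y_j$ with coefficients in $\A(\eps)$ form a subspace of $\B$ of dimension at least $N^r$. Their values at $\omega_j$ are sections of a divisor of degree $O(\eps N^r)$. So some non-zero $\Phi$ in this space lies in $\mathfrak q$. Take one of least degree in $Y_j$. This degree is positive by the first paragraph, so $\partial\Phi/\partial Y_j\notin\mathfrak q$. Doing this for each $j$, we see that $\mathfrak t\to F^r$ is injective.

By \eqref{E:small}, $F$ contains $F_0$, and $x^a\in F^{\alg}$ exactly when $a\in\ker\lambda$. So Lemma~\ref{L:flat} gives
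\[
0<\trdeg(x/F)=n-c-\rk\ker\lambda.
\]
By non-degeneracy, this number is also $\trdeg(x/F_0)$. Since the $\omega_j$ lie in $F$, this contradicts Lemma~\ref{L:Wronski}.
\end{proof}

\begin{corollary}\label{C:zero}
There is a standard $C_0$ such that the following holds for $Z=Z_1,Z_2$. Let $\psi$ be a non-zero element of the internal local ring at $Z$, and $j=\ord_Z\psi$.
\begin{enumerate}
\item Some $\partial^\alpha\psi$ with $|\alpha|=j$ and $\alpha_r=0$ is non-zero on $Z$.
\item Suppose that for some $U\in\K^*$, all $U\,\partial^\alpha\psi|_Z$ with $|\alpha|=j$ are restrictions of elements of $\A(R)$. Then $j\le C_0R$.
\end{enumerate}
In particular, $\ord_Z\psi\le C_0R$ for every non-zero $\psi\in\A(R)$.
\end{corollary}

\begin{proof}
On the smooth projective model of $Z$, let $\E\subseteq\mathcal O^r$ be the subbundle of covectors annihilating $\gamma$. Generically it is the conormal bundle of $Z$. So the derivatives of order $j$ of $\psi$ form a non-zero rational section of $\Sym^j\E\subseteq\Sym^j\mathcal O^r$. As $\gamma_r\ne0$, the projection of $\E$ to the first $c$ coordinates is injective. This gives (1).

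Let $\E'\subseteq\E$ be a non-zero subbundle. Then $-\deg\E'$ is the degree of its Pl\"ucker map. If this degree were $o(N^r)$, the reduced echelon basis of $\E'$ would have small entries, contrary to Proposition~\ref{P:indep}. Applying this to a subbundle of maximal slope, we get $\mu_{\max}(\E)\le-c_0N^r$ for a standard $c_0>0$. In characteristic $0$, symmetric powers and tensor products of semistable bundles on a curve are semistable \cite[Section 6.4]{Laz}, so $\mu_{\max}(\Sym^j\E)\le-jc_0N^r$. Under the hypothesis of (2), by \eqref{E:div}, a twist of $\Sym^j\E$ by a divisor of degree $O(RN^r)$ has a non-zero section. Hence $j=O(R)$, with a uniform constant.
\end{proof}

\section{Sparse approximation of an idempotent}\label{S:Approx}

We keep the setting of Section~\ref{S:Curves} and fix $\Gamma=\pi(\Z^n)+\Z^r$. Each element of $k[\Gamma]$ lies in $\A(R)$ for some standard $R$. Multiplying the $f_l(x)$ by a standard power of $x_1\cdots x_r$, we get polynomials $P_1,\dots,P_c\in k[\Gamma]$ without negative exponents, of degree $O(N)$.

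\begin{lemma}\label{L:idem}
There are a standard $R_0$, a polynomial $J\in k[\Gamma]\cap\A(R_0)$ which vanishes on neither curve, and $A,B_1,\dots,B_c\in\A(R_0)$, such that
\[
A=J\text{ on }Z_1,\qquad A=0\text{ on }Z_2,\qquad A(A-J)=\sum_lB_lP_l.
\]
\end{lemma}

\begin{proof}
Choose general linear coordinates $(u,y_1,\dots,y_c)$ on affine $r$-space. Then $u$ is non-constant on both curves, and on $Z_1$ the $y_j$ are integral over $k[u]$, with $y_j/u$ regular above $u=\infty$. So the trace to $k(u)$ of a polynomial function of degree $e$ on $Z_1$ is a polynomial in $u$ of degree at most $e$.

Let $J=\det(\partial P_l/\partial y_j)$. It is a $k$-linear combination of minors of $(\partial P_l/\partial z_j)$, so it lies in $k[\Gamma]$. By transversality it vanishes on neither curve. Write
\[
P_l(u,y)-P_l(u,y')=\sum_j\Delta_{lj}(u,y,y')(y_j-y'_j),
\]
with $\Delta_{lj}$ of degree $O(N)$, and put $\Delta=\det(\Delta_{lj})$. Then $\Delta(u,y,y)=J$.

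Now let $(u,y')$ be the generic point of $Z_1$, and let $A(u,y)$ be the trace of $\Delta(u,y,y')$, taken coefficientwise in $y$. By Cramer's rule, each $\Delta\cdot(y_j-y_j')$ is a combination of the $P_l(u,y)$ with coefficients of degree $O(N)$. So if $(u,y)$ is a generic point of either curve, $\Delta$ vanishes at all conjugates of $y'$ other than $y$. This gives the first two assertions. Since $A-J$ vanishes at $(u,y')$, it is a combination of the $y_j-y'_j$ with coefficients of degree $O(N)$. Multiplying by $\Delta$ and taking traces gives the third.
\end{proof}

Put $R_1=2R_0+2$, and let $m$ be a standard positive integer.

\begin{definition}
An element $\phi\in k[\Gamma][1/J]$ is \emph{$m$-bounded} if for each $|\alpha|\le m$, the function $J\,\partial^\alpha\phi$ agrees on $Z_1$ with an element of $k[\Gamma]\cap\A(R_1)$.
\end{definition}

The $m$-bounded functions form a $k$-vector space. What matters below is that $R_1$ does not depend on $m$.

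\begin{lemma}\label{L:cut}
There are a non-zero $g\in\A(1)$, a standard number of $m$-bounded functions $\phi_1,\dots,\phi_q$, and $g_1,\dots,g_q\in\A(R_1)$, such that
\[
\ord_{Z_1}\Bigl(\sum g_l\phi_l-g\Bigr)>m\qquad\text{and}\qquad\ord_{Z_2}\Bigl(\sum g_l\phi_l\Bigr)>m.
\]
\end{lemma}

\begin{proof}
Choose $p\in\Z[Y]$ with $p\equiv0\bmod Y^{m+1}$ and $p\equiv1\bmod(Y-1)^{m+1}$. Put $e_0=A/J$ and $e=p(e_0)$. Then $\ord_{Z_1}(e-1)>m$ and $\ord_{Z_2}e>m$.

The polynomials $p-Y$ and $p',\dots,p^{(m)}$ are divisible by $Y(Y-1)$. So for $|\alpha|\le m$, the difference $\partial^\alpha(ge)-e_0\partial^\alpha g$ is $e_0(e_0-1)$ times a differential polynomial in $e_0$ and $g$ which is linear in $g$. By Lemma~\ref{L:idem}, there are standard $\kappa$ and $R\ge R_1$ with the following property. For every $g\in\A(1)$ we have $ge=Q/J^\kappa$ and
\begin{equation}\label{E:system}
J\,\partial^\alpha(Q/J^\kappa)=A_\alpha+J^{-\kappa}\sum_lB_{\alpha l}P_l\qquad(|\alpha|\le m),
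\end{equation}
where $A_\alpha=A\,\partial^\alpha g\in\A(R_0+1)$ and $Q,B_{\alpha l}\in\A(R)$ depend linearly on $g$.

Multiplied by $J^{\kappa+m}$, \eqref{E:system} is a system of linear differential equations in the unknowns $Q,A_\alpha,B_{\alpha l}$, with coefficients in $k[\Gamma]$. Regard it as a linear system for the coefficients of the unknowns. There is a standard finite symmetric set $\Theta\subseteq\Gamma$, containing $0$, such that any two exponents occurring in the same scalar equation differ by an element of $\Theta$. Join two points of $\Omega=\{a\in\Lambda\mid|a|\le RN\}$ if their difference is in $\Theta$.

Fix a standard $\delta>0$, and a standard $\ell$ with $(1+\delta)^\ell>(2\ell+1)^{\#\Theta}$. Around any vertex of any induced subgraph there is a ball of radius $<\ell$ whose outer boundary has at most $\delta$ times as many points as the ball. Call this ball a \emph{cell}, discard its outer boundary, and repeat with the remaining graph. By internal induction, $\Omega$ is partitioned into pairwise non-adjacent cells and a discarded set $\Omega_0$ with $\#\Omega_0\le\delta\,\#\Omega$. Differences of points in one cell lie in a fixed standard finite set $\Theta'\subseteq\Gamma$.

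We have $\dim\A(1)\ge N^r$ and $\#\Omega=O(N^r)$, and the number of unknown polynomials is standard. So if $\delta$ is small enough, there is $g\ne0$ for which none of them has an exponent in $\Omega_0$. For a cell $\sigma$, let $Q^\sigma,A^\sigma_\alpha,B^\sigma_{\alpha l}$ be the parts with exponents in $\sigma$. Each scalar equation involves at most one cell, so these parts again satisfy \eqref{E:system}. We have $ge=\sum_\sigma\phi^\sigma$, where $\phi^\sigma=Q^\sigma/J^\kappa$.

If all $A^\sigma_\alpha$ are zero, then $\phi^\sigma$ has order $>m$ along both curves, and we drop it. Otherwise choose an exponent $a_\sigma$ of some $A^\sigma_\alpha$, so that $|a_\sigma|\le(R_0+1)N$. By Leibniz's rule, $z^{-a_\sigma}\phi^\sigma$ is $m$-bounded, and its numerator has exponents in $\Theta'$. The $m$-bounded functions with such a numerator over $J^\kappa$ form a space of standard dimension. Expand each $z^{-a_\sigma}\phi^\sigma$ in a basis $\phi_1,\dots,\phi_q$ of this space and collect terms.
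\end{proof}

\begin{lemma}\label{L:aux}
There is a standard $d$, independent of $m$, such that for every $m$-bounded $\phi$ there is a non-zero polynomial $\Phi(Y)$ of degree $<d$, with coefficients in $k[\Gamma]\cap\A(d)$, satisfying $\ord_{Z_1}\Phi(\phi)>m$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:same} there is a chain of primes $0=\p_0\subsetneq\dots\subsetneq\p_c$ in $k[\Gamma]$ ending in the ideal of $Z_1$. Choose $h_j\in\p_j\setminus\p_{j-1}$ and a standard integer $R\ge R_1$ with all $h_j\in\A(R)$. Fix a norm $|\cdot|'$ on $\Gamma\otimes\R$. For standard $d$ and $\ell$, put
\[
\Gamma(t)=\{a\in\Gamma\mid|a|\le tdN,\ |a|'\le t\ell\}.
\]
These are the lattice points in the balls of a norm, so the usual packing argument gives $\#\Gamma(2t)\le5^{\rk\Gamma}\,\#\Gamma(t)$. Let $\tau=R/d$. Take $\ell$ so large that $\Gamma(\tau)$ contains the exponents of $J$, of the $h_j$, and of the polynomials witnessing that $\phi$ is $m$-bounded.

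Let $\chi_j(t)$ be the dimension of the span of $\Gamma(t)$ modulo $\p_j$. Multiplication by $h_j$ is injective modulo $\p_{j-1}$, so
\[
\chi_j(t+\tau)\le\chi_{j-1}(t+\tau)-\chi_{j-1}(t).
\]
Summing $d$ consecutive such inequalities gives $d\,\chi_j(t)\le\chi_{j-1}(2t)$ for $t\ge R$. Hence
\[
\chi_c(2R)\le d^{-c}\,\#\Gamma(2^{c+1}R)\le C_1d^{-c}\,\#\Gamma(1),
\]
with $C_1$ independent of $d$, $\ell$ and $m$.

Consider the polynomials $\Phi$ of degree $<d$ whose coefficients have exponents in $\Gamma(1)$. They form a space of dimension $d\,\#\Gamma(1)$. For $|\alpha|\le m$, Leibniz's rule shows that $J^d\partial^\alpha(\Phi(\phi))$ agrees on $Z_1$ with a polynomial having exponents in $\Gamma(1+d\tau)\subseteq\Gamma(2R)$. Put $C_2=2C_0R$. By Corollary~\ref{C:zero}(2), the order of $\Phi(\phi)$ is either $>m$ or $\le C_2d$.

Now require $\partial^\alpha(\Phi(\phi))$ to vanish on $Z_1$ whenever $\alpha_r=0$ and $|\alpha|\le\min(m,C_2d)$. By Corollary~\ref{C:zero}(1), this forces the order to be $>m$. The number of linear conditions is at most
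\[
(C_2d+1)^c\,\chi_c(2R)\le(C_2+1)^cC_1\,\#\Gamma(1).
\]
So any $d>(C_2+1)^cC_1$ will do.
\end{proof}

We can now reach a contradiction, and so prove the following.

\begin{prop}\label{P:unique}
Let $X\subseteq G$ be non-degenerate and Kummer generic, of codimension $c\ge1$. For almost all $H$ of dimension $>c$ and all $\theta\in G(\C)$, at most one component of $X\cap\theta H$ is not contained in $X^*$.
\end{prop}

\begin{proof}
We first treat $\dim H=c+1$, in the setting above. Let $\hgt$ be the absolute affine Weil height of tuples over $K^{\alg}$, where $K$ is viewed as the function field of $\mathbb P^r$ \cite[Chapter 3]{Lan}, divided by $N$. Tuples from $\A(R)$, and roots of non-zero polynomials with coefficients in $\A(R)$, have height at most $2rR$. An element of degree at most $e$ and height at most $R$ has a minimal polynomial with coefficients in $\A(eR)$. If such an element $\psi$ is non-zero, then Corollary~\ref{C:zero}, applied to the constant coefficient, gives
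\begin{equation}\label{E:Liouville}
w(\psi)\le C_0eR
\end{equation}
for every extension $w$ of $\ord_{Z_1}$ or $\ord_{Z_2}$.

Take $d\ge R_1$ as in Lemma~\ref{L:aux}, and a standard $m$ such that
\[
m':=(m-C_0d)/d>6rC_0d^4.
\]
Fix an internal extension $w_1$ of $\ord_{Z_1}$ to the internal algebraic closure of $K$. Let $\phi$ be $m$-bounded, and $\Phi$ as in Lemma~\ref{L:aux}. The leading coefficient of $\Phi$ has order at most $C_0d$. So $\Phi$ has a root $\tilde\phi\in K_s^{\alg}$ with $w_1(\phi-\tilde\phi)\ge m'$. This root has degree $<d$ over $K_s$ and height at most $2rd$.

The map $\phi\mapsto\tilde\phi$ is $k$-linear. Indeed, for $\phi''=\phi+t\phi'$, the element $\tilde\phi+t\tilde\phi'-\tilde\phi''$ has degree at most $d^3$, height at most $6rd$ and valuation at least $m'$. It is zero by \eqref{E:Liouville}.

Let $g$, $g_l$ and $\phi_l$ be as in Lemma~\ref{L:cut}, and let $L=K_s(\tilde\phi_1,\dots,\tilde\phi_q)$. A general $k$-linear combination of the $\tilde\phi_l$ generates $L$, and has the same height as the tuple $(\tilde\phi_l)$. By linearity, it is itself of the form $\tilde\phi$. Therefore $[L:K_s]<d$ and $\hgt(\tilde\phi_1,\dots,\tilde\phi_q)\le2rd$, whatever $q$ is. So
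\[
\psi=\sum_lg_l\tilde\phi_l\in LK
\]
has degree $<d$ over $K$ and height at most $4rd$.

Let $L'$ be the Galois closure of $L/K_s$. As $K_s$ is relatively algebraically closed in $K$, we have $\operatorname{Gal}(L'K/K)=\operatorname{Gal}(L'/K_s)$. By Lemma~\ref{L:same}, the restriction to $L'$ of any extension of $\ord_{Z_2}$ is conjugate to that of $w_1$. Hence $\ord_{Z_2}$ has an extension $w_2$ to $L'K$ which agrees with $w_1$ on $L'$. In particular $w_2(\phi_l-\tilde\phi_l)\ge m'$ for all $l$.

Lemma~\ref{L:cut} now gives $w_2(\psi)\ge m'$ and $w_1(\psi-g)\ge m'$. By \eqref{E:Liouville}, the first inequality forces $\psi=0$. Then $\ord_{Z_1}g\ge m'>C_0$, which contradicts Corollary~\ref{C:zero}. This settles the case $\dim H=c+1$, with some finite set $\Sigma$.

Suppose now that $H$ avoids $\Sigma$, that $\dim H=c+e$ with $e>1$, and that $S_1\ne S_2$ are components of $X\cap\theta H$ not contained in $X^*$. Both have dimension $e$. Choose a subtorus $H_1\subseteq H$ of dimension $c+1$ avoiding $\Sigma$. The fibres of $S_i\setminus X^*\to\theta H/H_1$ have dimension at most $1$, since larger ones would be anomalous. So these maps are dominant, with curves as fibres. The general fibre of $S_1\cap S_2$ is finite. Thus a general coset of $H_1$ in $\theta H$ meets $X$ in two distinct curves not contained in $X^*$, which we have excluded.
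\end{proof}

\section{Main results}\label{S:Main}

\subsection{The Bertini theorem}
The following result of Dill and Gallinaro is used only to see that the intersections are non-empty.

\begin{fact}[\cite{DG}]\label{F:DG}
Let $V\subseteq G$ be a closed irreducible non-degenerate subvariety over $\C$. For almost all $H$ with $\dim H\ge\codim V$, every coset of $H$ meets $V$.
\end{fact}

\begin{theorem}\label{T:Main}
Let $W$ be an irreducible complex quasi-projective variety, and $\varphi\colon W\to G$ a morphism with finite fibres and property PB. Let $X$ be the closure of $\varphi(W)$, and $c$ its codimension.
\begin{enumerate}
\item Suppose that $X$ is non-degenerate, and let $W^\circ$ be the dense open set $\varphi^{-1}(X\setminus X^*)$. For almost all subtori $H$ of dimension $>c$ and all $\theta\in G(\C)$, the set $W^\circ\cap\varphi^{-1}(\theta H)$ is non-empty and irreducible, of dimension $\dim H-c$.
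\item Suppose that $X$ is degenerate, and let $W'\subseteq W$ be a dense open set. For every finite $\Sigma$ there are a subtorus $H$ of dimension $>c$ avoiding $\Sigma$ and a point $\theta$ such that $W'\cap\varphi^{-1}(\theta H)$ has more than one irreducible component.
\end{enumerate}
\end{theorem}

\begin{proof}
By Kummer theory, property PB says that $x^a$ is not an $\ell$-th power in $\C(W)$ for any prime $\ell$ and $a\notin\ell\Z^n$. In particular, no non-trivial character is constant on $W$.

(1) We reduce to the case of a subvariety by adding a coordinate. Choose a non-zero $f\in\C[X]$, vanishing on $X^*$, such that $\varphi$ is finite over $U=\{f\ne0\}$. Choose regular functions $\eta_1,\dots,\eta_q$ on $\varphi^{-1}(U)$ which are integral over $\C[X]$ and generate $\C(W)$ over $\C$. For very general $t\in\C^{q+1}$ put
\[
\eta=f^{-1}+t_0+\sum_it_i\eta_i,\qquad W_1=\varphi^{-1}(U)\cap\{\eta\ne0\}.
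\]
The map $(\varphi,\eta)\colon W_1\to G\times\Gm$ is finite, as $f^{-1}$ is integral over $\C[X][\eta]$. It is birational onto its image $X'$, which is closed and of codimension $c+1$.

The variety $X'$ is Kummer generic. Indeed, $\eta$ has a simple zero along a divisor in the smooth part of $\varphi^{-1}(U)$. So if $x^a\eta^b$ is an $\ell$-th power, then $\ell$ divides $b$, and then $a$.

It is also non-degenerate. To see this, fix $M\subseteq\Z^n$ of rank $<\dim W$, $a\in\Z^n$ and an integer $b\ne0$. We have to check that $b\,d\eta/\eta+dx^a/x^a$ is not in the span of the forms $dx^{a'}/x^{a'}$, $a'\in M$. The $t$ for which it is form a closed set. If this set were everything, varying $t_0$ would show that $d\eta$ is in the span for every $t$. Then so would all the $d\eta_i$ be, which is absurd. There are only countably many triples $(M,a,b)$, so a very general $t$ works for all of them.

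If $H$ avoids $\{a\mid(a,0)\in\Sigma'\}$, then $H\times\Gm$ avoids $\Sigma'$. So for almost all $H$ of dimension $>c$, Fact~\ref{F:DG} and Proposition~\ref{P:unique} apply to $X'$ and $\theta H\times\Gm$. The former gives a point of $W_1\subseteq W^\circ$ lying over $\theta H$.

Let $W_2\subseteq W_1$ be a dense open set which maps isomorphically onto an open subset of $X'\setminus(X')^*$. Let $Z$ be a component of $\varphi^{-1}(\theta H)$ meeting $W^\circ$, and $S$ the closure of $\varphi(Z)$. Then $\dim S\ge\dim H-c>0$, and $S$ is not anomalous. Hence $T_S=H$, $\cd(S)=c$ and $\dim Z=\dim H-c$. Apply Lemma~\ref{L:generic} to the closure of $\varphi(W\setminus W_2)$, which has codimension $>c$. For almost all $H$, it shows that $Z$ meets $W_2$. So distinct $Z$ give distinct components of $X'\cap(\theta H\times\Gm)$ not contained in $(X')^*$. By Proposition~\ref{P:unique} there is only one.

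(2) There is a saturated subgroup $M\subseteq\Z^n$ such that $L=\C(x^a\mid a\in M)$ has transcendence degree $s<\min(\dim X,\rk M)$. We have $s\ge1$. We construct saturated subgroups $0=M_0\subset\dots\subset M_s$ of $M$, disjoint from $\Sigma$, such that $M_i$ has rank $i$ and $L_i=\C(x^a\mid a\in M_i)$ has transcendence degree $i$. At each step $M/M_{i-1}$ has rank at least $2$, and we only need a primitive vector in it outside finitely many proper subspaces.

At the last step, $L$ is a function field in one variable over $L_{s-1}$. The degree of $x^a$ in it is a non-zero seminorm on $M/M_{s-1}$. This is unbounded on the admissible primitive vectors, so we can arrange that $[L:L_s]\ge2$.

Let $H$ be the common kernel of the characters in $M_s$. It is a subtorus avoiding $\Sigma$, of dimension $n-s>c$. The map $W'\to G/H$ factors dominantly through a generically finite map of degree $[L:L_s]$. So its general fibre is reducible.
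\end{proof}

\begin{remark}
In (1), one cannot replace $W^\circ$ by $W$. The plane $x_1+x_2=x_3+1$ in $\Gm^3$ is Kummer generic and non-degenerate. For coprime $a,b\ge1$, the subtori $\{(s^bt,s^a,t)\}$ are pairwise distinct and of dimension $2$, so no finite union of proper subtori contains them all. Each meets the plane in the curve $t(s^b-1)+s^a-1=0$. This curve is reducible, since it has $s=1$ as one component. Thus the conjecture of \cite{AS} needs both of the corrections made in Theorem~\ref{T:Main}.
\end{remark}

\subsection{The remaining components}
For subtori and hypersurfaces, the components inside $X^*$ can be described as well. As in \cite{CH}, the Weak CIT turns them into points of finitely many quotient tori, where diophantine results apply. The first part of the following fact is due to Bombieri and Zannier (see \cite[Theorem 4.1]{BMZ}), and the second to Laurent \cite{Lau}.

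\begin{fact}\label{F:Dioph}
Let $V$ be a closed subvariety of a torus, defined over $\Q^{\alg}$.
\begin{enumerate}
\item If $\codim V\ge2$, then for almost all subtori $H$ of dimension $1$, all points of $V\cap H$ are torsion.
\item The torsion points of $V$ lie in finitely many torsion cosets contained in $V$.
\end{enumerate}
\end{fact}

\begin{corollary}
Let $X\subseteq G$ be a non-degenerate Kummer generic hypersurface defined over $\Q^{\alg}$, with maximal torsion cosets $B_1,\dots,B_q$. For almost all $H$ of dimension at least $2$, exactly one component of $X\cap H$ is not contained in $X^*$, and every other one is a component of some $B_j\cap H$. In particular, if $X$ contains no torsion coset of positive dimension, then $X\cap H$ is irreducible.
\end{corollary}

\begin{proof}
The first assertion is Theorem~\ref{T:Main}(1). It also shows that $H\not\subseteq X$, so all components have dimension $\dim H-1$. Let $S\subseteq X^*$ be one of them. By Lemma~\ref{L:generic} applied to $X^*$, we have $T_S\ne H$. So $S$ is a coset of a subtorus of codimension $1$ in $H$. It lies in a maximal coset contained in $X$, whose torus $T$ belongs to $\T(X)$ and is neither trivial nor all of $G$.

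Let $X_T\subseteq G/T$ be the closed set of points whose fibre lies in $X$. It has codimension at least $2$, since otherwise $X$ would be $T$-invariant, hence degenerate. For almost all $H$, the image of $H$ in $G/T$ has dimension $1$ and satisfies the conclusion of Fact~\ref{F:Dioph}(1) for $X_T$. So the image of $S$ is a torsion point. As $H/T_S\to G/T$ has finite kernel, $S$ is a torsion coset. By Fact~\ref{F:Dioph}(2), it lies in some $B_j$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} F.~Amoroso and M.~Sombra, \emph{Factorization of bivariate sparse polynomials}, Acta Arith. 191 (2019); arXiv:1710.11479.

\bibitem{Ax} J.~Ax, \emph{On Schanuel's conjectures}, Ann. of Math. 93 (1971), 252--268.

\bibitem{BMZ} E.~Bombieri, D.~Masser and U.~Zannier, \emph{Anomalous subvarieties---structure theorems and applications}, Int. Math. Res. Not. (2007), rnm057.

\bibitem{Bos} J.-B.~Bost, \emph{Algebraic leaves of algebraic foliations over number fields}, Publ. Math. IH\'ES 93 (2001), 161--221.

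\bibitem{CH} J.~D.~Caycedo and M.~Hils, \emph{Bad fields with torsion}, J. Symb. Log. 80 (2015), 221--233.

\bibitem{DG} G.~A.~Dill and F.~Gallinaro, \emph{Likely intersections in powers of the multiplicative group}, arXiv:2506.07550.

\bibitem{Ele} G.~Elek, \emph{The strong approximation conjecture holds for amenable groups}, J. Funct. Anal. 239 (2006), 345--355.

\bibitem{FMZ} C.~Fuchs, V.~Mantova and U.~Zannier, \emph{On fewnomials, integral points, and a toric version of Bertini's theorem}, J. Amer. Math. Soc. 31 (2018), 107--134.

\bibitem{GHM} F.~Gandini, M.~Hering, D.~Maclagan, F.~Mohammadi, J.~Rajchgot, A.~K.~Wheeler and J.~Yu, \emph{Toric and tropical Bertini theorems in positive characteristic}, arXiv:2111.13214.

\bibitem{Hab} P.~Habegger, \emph{On the bounded height conjecture}, Int. Math. Res. Not. (2009), 860--886.

\bibitem{Har} R.~Hartshorne, \emph{Cohomological dimension of algebraic varieties}, Ann. of Math. 88 (1968), 403--450.

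\bibitem{Lan} S.~Lang, \emph{Fundamentals of Diophantine Geometry}, Springer, 1983.

\bibitem{Lau} M.~Laurent, \emph{\'Equations diophantiennes exponentielles}, Invent. Math. 78 (1984), 299--327.

\bibitem{Laz} R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer, 2004.

\bibitem{Poi} B.~Poizat, \emph{L'\'egalit\'e au cube}, J. Symbolic Logic 66 (2001), 1647--1676.

\bibitem{SS} G.~Scheja and U.~Storch, \emph{\"Uber Spurfunktionen bei vollst\"andigen Durchschnitten}, J. Reine Angew. Math. 278/279 (1975), 174--190.

\bibitem{Zan} U.~Zannier, \emph{Hilbert irreducibility above algebraic groups}, Duke Math. J. 153 (2010), 397--425.

\bibitem{Zil} B.~Zilber, \emph{Exponential sums equations and the Schanuel conjecture}, J. London Math. Soc. 65 (2002), 27--44.

\end{thebibliography}

\end{document}
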